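\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\M{\mathcal M}
\renewcommand\P{\mathcal P}
\renewcommand\S{\mathcal S}
\newcommand\I{\mathcal I}
\newcommand\C{\mathcal C}
\newcommand\op{\mathsf o}
\newcommand\cl{\mathsf c}
\DeclareMathOperator{\tail}{tail}


\begin{document}
\title{A direct enumeration of $312$-avoiding matchings and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom and Elizalde found algebraic generating functions for $312$-avoiding matchings and set partitions, using a bijection between rook placements and labeled Dyck paths. We give a short proof of their results that works on the arc diagram itself. Removing the arc that closes first splits a matching into two independent pieces, and the resulting recurrence is a one-parameter extension of Tutte's recurrence for quadrangulations. We solve it once, and obtain the generating functions for matchings, for partitions and for $1342$-avoiding permutations by substitution. For partitions, this also gives a simple rational parametrization and an exact asymptotic constant.
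\end{abstract}

\section{Introduction}

Each permutation of length $3$ determines a configuration of three arcs, and one can ask how many matchings, or set partitions, have an arc diagram that avoids it. For the patterns $231$ and $312$, which are mirror images, the answer is the main enumerative result of Bloom and Elizalde~\cite{BE}. The generating function for matchings is
$$\frac{54z}{1+36z-(1-12z)^{3/2}},$$
and the one for partitions is a root of an explicit cubic.

In this paper we derive both results from the recurrence
$$F_k=\sum_{i+j=k-1}F_iF_j+zF_{k+1}$$
and a refinement of it. Here $F_k$ counts indecomposable matchings that begin with at least $k$ openers, and the two terms record whether the next vertex is a closer or an opener.

\subsection{Previous work}

Matchings with no three mutually nesting or mutually crossing arcs were counted by Gouyou-Beauchamps~\cite{Gou} and by Chen, Deng, Du, Stanley and Yan~\cite{CDDSY}. The corresponding partitions were counted by Bousquet-M\'elou and Xin~\cite{BMXin}.

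The patterns $231$ and $312$ were first studied in this setting in order to show that they are shape-Wilf-equivalent. Stankova and West~\cite{SW} proved this by comparing two recursions on Ferrers boards, and Jel\'{\i}nek~\cite{Jel} gave a proof by generating trees. Bloom and Saracino~\cite{BloSar} gave another, in which a rook placement is encoded by the lengths of its longest increasing sequences. They showed that this encoding is injective by means of a reverse algorithm, and they characterized its image by two inductions over boards.

The enumeration in~\cite{BE}, which is the only earlier one that we know, starts from this encoding. It enlarges the resulting set of labeled Dyck paths and decomposes the enlarged set in four cases. It then solves separate functional equations for matchings, for partitions and for the $1342$-avoiding permutations first counted by B\'ona~\cite{Bona}. The same labeled paths were later used by Bloom and Vatter~\cite{BV}.

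Our proof needs neither the encoding nor the labeled paths. Its only combinatorial ingredient is Lemma~\ref{lem:split}, which is a version for arc diagrams of the \emph{row decomposition} of Stankova and West~\cite[Section~2]{SW}. The idea of the splitting is theirs; they apply it to one board at a time, and we give a short independent proof of it. Our main observation is that, when summed over all shapes according to the number of initial openers, it becomes Tutte's recurrence for quadrangulations. To solve the recurrence we use the quadratic method of Brown and Tutte, in the form given by Bousquet-M\'elou and Jehanne~\cite{BMJ}. The passage from matchings to partitions, and the one from permutations to matchings, are taken from~\cite{BE} and are reproved here. The only results that we use without proof are two standard theorems of singularity analysis, which are needed only for the asymptotic estimates.

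\subsection{Structure of the paper}

Section~\ref{sec:defs} contains the definitions and the two analytic facts. In Section~\ref{sec:rec} we establish the recurrence and solve it. In Section~\ref{sec:enum} we specialize the solution to matchings (Theorem~\ref{thm:matchings}) and to partitions (Theorem~\ref{thm:partitions}), correcting three constants printed in~\cite{BE}, and then we recover B\'ona's formula.

\section{Matchings, partitions, and asymptotics}\label{sec:defs}

\subsection{Matchings and partitions}

The arc diagram of a partition of $[n]=\{1,\dots,n\}$ has an arc $(a,a')$ whenever $a<a'$ are consecutive elements of the same block. A \emph{matching} is a partition whose blocks all have size $2$. In a matching, the left endpoints of the arcs are called \emph{openers} and the right endpoints \emph{closers}. A \emph{peak} is an opener immediately followed by a closer, and a \emph{valley} is a closer immediately followed by an opener. The \emph{height} $h_t$ is the number of arcs $(a,a')$ with $a\le t<a'$. Thus the height goes up by one at each opener and down by one at each closer.

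\begin{definition}
Three arcs $(a,a')$, $(b,b')$, $(c,c')$ form an occurrence of $231$ if
$$a<b<c<b'<a'<c',$$
and an occurrence of $312$ if $a<b<c<a'<c'<b'$. We write $\M_n(\tau)$ and $\P_n(\tau)$ for the sets of matchings of $[2n]$ and of partitions of $[n]$, respectively, with no occurrence of $\tau$.
\end{definition}

Reflecting the diagram exchanges the two patterns, so $|\M_n(312)|=|\M_n(231)|$ and $|\P_n(312)|=|\P_n(231)|$. All our arguments are phrased in terms of $231$.

\subsection{Singularity analysis}

For $\rho>0$, a \emph{$\Delta$-domain} at $1/\rho$ is a set $\{x\ne1/\rho: |x|<R,\ |\arg(x-1/\rho)|>\theta\}$ with $R>1/\rho$ and $0<\theta<\pi/2$. We use the following two facts.
\begin{itemize}
\item[(T)] \emph{Transfer} \cite[Theorems VI.1 and VI.3]{FS}. Let $f$ be analytic in a $\Delta$-domain at $1/\rho$, and suppose that $f(x)=p(x)+\gamma(1-\rho x)^\alpha+O(|1-\rho x|^\beta)$ there as $x\to1/\rho$, where $p$ is a polynomial, $\gamma\neq0$, $\alpha\notin\mathbb Z$ and $\beta>\alpha$. Then $[x^n]f\sim\gamma\rho^nn^{-\alpha-1}/\Gamma(-\alpha)$.
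\item[(I)] \emph{Inversion} \cite[Theorem VI.6]{FS}. Let $\phi$ be a polynomial of degree at least $2$ all of whose coefficients are positive. Let $\tau>0$ satisfy $\phi(\tau)=\tau\phi'(\tau)$, and let $\rho=\phi'(\tau)$. Then the series $Y=x\phi(Y)$ is analytic in a $\Delta$-domain at $1/\rho$, where
$$Y=\tau-\sqrt{2\phi(\tau)/\phi''(\tau)}\,\sqrt{1-\rho x}+O(|1-\rho x|).$$
\end{itemize}

\section{A recurrence for $231$-avoiding matchings}\label{sec:rec}

Give each opener of a matching weight $z+w$ if it begins a peak, and weight $z$ otherwise. Let $A(z,w)$ be the total weight of all $231$-avoiding matchings, so that a matching with $n$ arcs and $p$ peaks contributes $z^{n-p}(z+w)^p$. The goal of this section is the following formula.

\begin{prop}\label{prop:A}
Let $T$ be the unique power series that satisfies
\begin{equation}\label{eq:T}
T=1+3zT^2+2wT(1+zT^2).
\end{equation}
Then $A(z,w)=1/K$, where
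\begin{equation}\label{eq:K}
K=(1+zT^2)\bigl(1-2zT-w(1+zT^2)\bigr).
\end{equation}
\end{prop}

It will follow from Lemmas~\ref{lem:split} and~\ref{lem:solve}.

\subsection{Removing the arc that closes first}

If a matching begins with at least $k$ openers, its \emph{$k$-tail} is the word that records the remaining vertices, with $\op$ for an opener and $\cl$ for a closer. We read this word as a walk that starts at height $k$.

\begin{definition}
For $k\ge0$, let $\I_k$ be the set of $231$-avoiding matchings that begin with at least $k$ openers, and whose $k$-tail reaches height $0$ only at its end. For $k\ge1$, let $\C_k$ consist of those elements of $\I_k$ in which vertex $k+1$ is a closer.
\end{definition}

Thus $\I_0$ contains only the empty matching, $\I_1$ is the set of indecomposable $231$-avoiding matchings, and
\begin{equation}\label{eq:union}
\I_k=\C_k\sqcup\I_{k+1}\qquad(k\ge1).
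\end{equation}

Given $L\in\I_i$ and $R\in\I_j$, define a matching $L*R$ in two steps (see Figure~\ref{fig:star}). First add to $R$ a new arc that encloses exactly its first $j$ vertices, and call the result $R^+$. Then insert $R^+$, as a block of consecutive vertices, right after the first $i$ vertices of $L$. The matching $L*R$ begins with $k=i+j+1$ openers, and
\begin{equation}\label{eq:tail}
\tail_k(L*R)=\cl\cdot\tail_j(R)\cdot\tail_i(L).
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\fill[gray!20] (1.6,-0.7) rectangle (7.4,0.85);
\foreach \i in {1,...,10}
{
\fill (\i,0) circle (2pt);
\node[below] at (\i,0) {\footnotesize \i};
}
\draw (1,0) to [bend left=45] (9,0);
\draw (8,0) to [bend left=45] (10,0);
\draw[dashed,thick] (2,0) to [bend left=45] (4,0);
\draw (3,0) to [bend left=45] (6,0);
\draw (5,0) to [bend left=45] (7,0);
\end{tikzpicture}
\caption{The matching $L*R\in\C_3$, where $L=R=\{(1,3),(2,4)\}$ and $i=j=1$. The block $R^+$ is shaded and its new arc is dashed.}
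\label{fig:star}
\end{center}
\end{figure}

\begin{lemma}\label{lem:split}
For $k\ge1$, the map $(L,R)\mapsto L*R$ is a bijection from $\bigsqcup_{i+j=k-1}\I_i\times\I_j$ to $\C_k$.
\end{lemma}

\begin{proof}
In an occurrence of $231$, the arc $(c,c')$ crosses the other two. No arc of $L$ crosses an arc of $R^+$, so an occurrence in $L*R$ would lie in $R^+$ and use the new arc. This arc is the first of $R^+$ both to open and to close, so it would have to be both $(a,a')$ and $(b,b')$. Hence $L*R$ avoids $231$, and it belongs to $\C_k$ by~\eqref{eq:tail}.

Conversely, let $M\in\C_k$. Define $i$ by letting $(i+1,k+1)$ be the arc that closes first, and let $m\ge k+1$ be least such that $h_m=i$. If $M=L*R$, then the block $R^+$ must be $[i+1,m]$, so the map is injective. For surjectivity, call the $i$ arcs with opener in $[i]$ \emph{early}, and the others \emph{late}. We claim that every early arc closes after $m$.

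Suppose that $(a,a')$ is early and $a'\le m$. Since $h_{a'}\ge i$, and at most $i-1$ early arcs contribute to $h_{a'}$, there is a late arc $(c,c')$ with $c<a'<c'$. Choose it with $c$ minimal, and note that $c\ne i+1$. There is also a late arc $(b,b')$ with $b<c<b'$. Indeed, if $c\le k$ we can take $(i+1,k+1)$, and otherwise $k+1\le c-1<m$, so that $h_{c-1}>i$. The minimality of $c$ forces $b'<a'$. But then $a<b<c<b'<a'<c'$ is an occurrence of $231$. This proves the claim.

The early arcs therefore account for all of $h_m=i$, so the vertices in $[i+1,m]$ are matched among themselves. Let $L$ be $M$ without this block, and let $R$ be the block without the arc $(i+1,k+1)$. Both avoid $231$. The choice of $m$ gives $R\in\I_{k-1-i}$ and $L\in\I_i$, and $M=L*R$.
\end{proof}

Let $F_k$ and $C_k$ be the generating functions for $\I_k$ and $\C_k$ in which only the openers of the $k$-tail are weighted. Every nonempty tail ends with $\cl$, so weights multiply in~\eqref{eq:tail}, and Lemma~\ref{lem:split} expresses $C_k$ as a convolution. For $M\in\I_{k+1}$, the $k$-tail is the $(k+1)$-tail preceded by one opener, whose weight is $z+w$ if $M\in\C_{k+1}$ and $z$ otherwise. By~\eqref{eq:union}, we have $F_0=1$ and
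\begin{equation}\label{eq:rec}
F_k=C_k+zF_{k+1}+wC_{k+1},\qquad C_k=\sum_{i+j=k-1}F_iF_j\qquad(k\ge1).
\end{equation}
In the same way, the total weight of $\I_1$, including the first opener, is $zF_1+wC_1=zF_1+w$. A $231$-avoiding matching is an arbitrary sequence of elements of $\I_1$ placed side by side, so
\begin{equation}\label{eq:seq}
A(z,w)=\frac1{1-w-zF_1}.
\end{equation}

\subsection{Solving the recurrence}

The next lemma, together with~\eqref{eq:seq}, proves Proposition~\ref{prop:A}.

\begin{lemma}\label{lem:solve}
In a ring of formal power series over $\mathbb Q$, let $z\neq0$ and $w$ have no constant term, and let $F_0=1,F_1,F_2,\dots$ satisfy~\eqref{eq:rec}. Then $1-w-zF_1=K$, where $K$ is given by~\eqref{eq:T} and~\eqref{eq:K}.
\end{lemma}

\begin{proof}
Let $F=F(u)=\sum_{k\ge0}F_ku^k$. Multiplying~\eqref{eq:rec} by $u^k$ and summing over $k\ge1$ gives
\begin{equation}\label{eq:fe}
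1-w-zF_1=F-(u+w)F^2-z\,\frac{F-1}{u}.
\end{equation}
The left side does not depend on $u$, so differentiation yields
\begin{equation}\label{eq:der}
\Bigl(1-2(u+w)F-\frac zu\Bigr)F'(u)=F^2-z\,\frac{F-1}{u^2}.
\end{equation}
Iterating the equation $U=z+2U(U+w)F(U)$ defines a series $U$ with no constant term, which is $z$ times an invertible series. Let $f=F(U)$ and $T=Uf/z$. At $u=U$ the first factor in~\eqref{eq:der} vanishes, and hence so does the right side. In terms of $T$, these two facts read
$$T=f+2zT^2+2wTf\qquad\text{and}\qquad f=1+zT^2.$$
Together they give~\eqref{eq:T}. Finally, since $z(f-1)/U=Uf^2$, setting $u=U$ in~\eqref{eq:fe} gives
$$1-w-zF_1=f-2Uf^2-wf^2=f(1-2zT-wf)=K.\qedhere$$
\end{proof}

For $w=0$, equation~\eqref{eq:rec} is the recurrence that Tutte's root-edge deletion~\cite{Tutte} gives for rooted quadrangulations with a boundary of length $2k$, where $z$ marks inner faces (see, e.g.,~\cite{Contat}). Deleting the root edge either merges an inner face with the outer one, or splits the map into two with boundaries of lengths $2i$ and $2j$, where $i+j=k-1$. We do not use this fact, but it explains the appearance of the numbers of rooted planar maps observed in~\cite{BE}, where a bijection of Bloom between these maps and labeled Dyck paths is announced.

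\section{Enumeration}\label{sec:enum}

\subsection{$312$-avoiding matchings}

\begin{theorem}[\cite{BE}]\label{thm:matchings}
We have
$$\sum_{n\ge0}|\M_n(312)|z^n=\frac{54z}{1+36z-(1-12z)^{3/2}}\qquad\text{and}\qquad
|\M_n(312)|\sim\frac{3^3}{2^7\sqrt{\pi n^5}}\,12^n.$$
\end{theorem}

\begin{proof}
Set $w=0$ in Proposition~\ref{prop:A}. Then $T=1+3zT^2$, so $T=2/(1+s)$ with $s=\sqrt{1-12z}$. Since $1+zT^2=(T+2)/3$ and $1-2zT=(T+2)/(3T)$, we get
$$A(z,0)=\frac{9T}{(T+2)^2}=\frac{9(1+s)}{2(2+s)^2}=\frac{9(1-s^2)}{2(4-3s^2-s^3)}=\frac{54z}{1+36z-s^3}.$$
The second expression shows that $A(z,0)$ is analytic off $[1/12,\infty)$ and equals $\frac98-\frac9{32}s^2+\frac9{32}s^3+O(s^4)$ near $z=1/12$. The estimate follows from (T), as $\Gamma(-3/2)=4\sqrt\pi/3$.
\end{proof}

The statement in the November 2012 version of~\cite{BE} has $2^5$ in place of $2^7$. This is a misprint, since the proof given there also leads to $2^7$.

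\subsection{$312$-avoiding partitions}

Let $\phi(y)=1+3y+3y^2+2y^3$, and let $\tau\approx0.45541$ be the positive root of $1-3y^2-4y^3=\phi(y)-y\phi'(y)$. Define also
$$g(y)=\frac{\phi(y)^2}{(1+y)^2(1+y^2)^3}.$$

\begin{theorem}\label{thm:partitions}
The generating function $B(x)=\sum_{n\ge0}|\P_n(312)|x^n$ is given by
\begin{equation}\label{eq:param}
B=1+\frac{Y}{(1+Y)(1+Y^2)^2},\qquad\text{where}\quad Y=x\phi(Y).
\end{equation}
Consequently, as found in~\cite{BE}, it is a root of
\begin{multline}\label{eq:cubic}
(x-1)(5x^2-2x+1)^2B^3+(-9x^5+54x^4-85x^3+59x^2-14x+3)B^2\\
+(-9x^4+60x^3-64x^2+13x-3)B+(-9x^3+23x^2-4x+1),
\end{multline}
and $|\P_n(312)|\sim\delta\,n^{-5/2}\rho^n$. Here, with $\alpha=(9+6\sqrt3)^{1/3}$,
$$\rho=\frac{3\alpha}{3+2\alpha-\alpha^2}\approx6.97685,\qquad
\delta=\frac{g'(\tau)}{\rho}\sqrt{\frac{\phi(\tau)}{2\pi\phi''(\tau)}}\approx0.06149.$$
\end{theorem}

\begin{proof}
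Every partition arises exactly once by choosing a matching, merging some of its valleys into single vertices, and inserting singletons. These operations neither create nor destroy an occurrence of $231$, because in an occurrence all three openers precede all three closers.

Let $w=x/(1-x)$. A non-singleton vertex, together with the singletons that follow it, contributes $w$, and the initial singletons contribute $1+w$. A nonempty matching with $n$ arcs and $p$ peaks has $p-1$ valleys, so its contribution to $B$ is
$$(1+w)\,w^{2n}(1+1/w)^{p-1}=w\cdot(w^2)^{n-p}(w^2+w)^p.$$
The empty matching contributes $1+w$. Therefore $B=1+wA(w^2,w)$.

Set $z=w^2$ and $Y=wT$ in Proposition~\ref{prop:A}, and write $r=1/w=1/x-1$. Equation~\eqref{eq:T} becomes
$$r=\frac{1+2Y+3Y^2+2Y^3}{Y}=\frac{(1+Y)(1+Y+2Y^2)}{Y},$$
which is equivalent to $Y=x\phi(Y)$. By~\eqref{eq:K}, the series $D=1/(B-1)=K/w$ equals
$$D=(1+Y^2)\bigl(r-(1+Y)^2\bigr)=\frac{(1+Y)(1+Y^2)^2}{Y}.$$
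This proves~\eqref{eq:param}.

The cubic is now a matter of substitution. In terms of $r$ and $D$, the product of~\eqref{eq:cubic} and $D^2/x^5$ is
$$\Bigl[16D^2-(8r^2+52r-13)D+r^4+9r^3+38r^2-28r+8\Bigr]-\frac{r(r^2+4)^2}{D}.$$
Both the bracket and the fraction equal $Y^{-4}(1+Y+2Y^2)(1+4Y+13Y^2+12Y^3+4Y^4)^2$, so the difference is zero.

For the asymptotic estimate, differentiating~\eqref{eq:param} gives
$$\frac{dB}{dY}=\frac{1-3Y^2-4Y^3}{(1+Y)^2(1+Y^2)^3},\qquad\frac{dx}{dY}=\frac{1-3Y^2-4Y^3}{\phi(Y)^2},$$
and so $B'(x)=g(Y)$. Let $\rho=\phi'(\tau)$. The series $Y$ has nonnegative coefficients, so $|Y|\le\tau<1$ for $|x|\le1/\rho$, whereas the poles of $g$ lie on the unit circle. By (I), the function $B'$ is thus analytic in a $\Delta$-domain at $1/\rho$, where
$$B'(x)=g(\tau)-g'(\tau)\sqrt{2\phi(\tau)/\phi''(\tau)}\,\sqrt{1-\rho x}+O(|1-\rho x|).$$
Since $g'(\tau)\approx2.0426$ is nonzero, (T) gives $n|\P_n(312)|=[x^{n-1}]B'\sim\delta\,n^{-3/2}\rho^n$.

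Lastly, $\tau$ is a double root of $\phi(y)-\rho y$, so the discriminant $8\rho^3-63\rho^2+54\rho-27$ of this polynomial is zero. Equivalently, $v=3/\rho-2$ satisfies $v^3+9v+18=0$. The only real root is $v=3/\alpha-\alpha$, which gives the stated value of $\rho$.
\end{proof}

In the November 2012 version of~\cite{BE}, the denominator of $\rho$ is printed as $2+2\alpha-\alpha^2$, although the decimal value and the singularity found in the proof agree with ours. The constant $\delta$ is given there in decimal form as $0.061518$, which agrees with the exact expression above to three significant digits.

\subsection{An application to $1342$-avoiding permutations}

This last application is not needed for the theorems above. Let $\S_n(\sigma)$ be the set of permutations of $[n]$ that avoid $\sigma$.

\begin{theorem}[\cite{Bona}]
$$\sum_{n\ge0}|\S_n(1342)|t^n=\frac{32t}{1+20t-8t^2-(1-8t)^{3/2}}.$$
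\end{theorem}

\begin{proof}
By symmetry, we may count $2314$-avoiding permutations instead. In a matching with $n$ arcs, number the openers from the left and the closers from the right, and let $\pi(i)=j$ if opener $i$ is matched with closer $j$. The pairs $(i,j)$ such that opener $i$ precedes closer $j$ form a Ferrers diagram $\Lambda\subseteq[n]^2$ that contains the graph of $\pi$. Every such pair $(\pi,\Lambda)$ comes from exactly one matching, and the maximal cells of $\Lambda$ are its peaks.

Call a matching \emph{tight} if each of its peaks is an arc. This means that $\Lambda$ is the smallest diagram containing the graph of $\pi$, so tight matchings are in bijection with permutations. An occurrence of $231$ in the matching is a triple $i_1<i_2<i_3$ with $\pi(i_3)<\pi(i_1)<\pi(i_2)$ and $(i_3,\pi(i_2))\in\Lambda$. For a tight matching, the last condition says that $\pi(\ell)>\pi(i_2)$ for some $\ell>i_3$. Thus a tight matching avoids $231$ if and only if $\pi$ avoids $2314$.

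Let $\tilde F_k$ and $\tilde C_k$ count the elements of $\I_k$ and $\C_k$ in which every peak of the $k$-tail is an arc, with $t$ marking the openers of the tail. The series we want is $1/(1-t\tilde F_1)$. Lemma~\ref{lem:split} again gives $\tilde C_k=\sum_{i+j=k-1}\tilde F_i\tilde F_j$. The elements of $\C_{k+1}$ in which $(k+1,k+2)$ is an arc are the matchings $L*\emptyset$ with $L\in\I_k$, so
$$\tilde F_k=\tilde C_k+t\,(\tilde F_{k+1}-\tilde C_{k+1}+\tilde F_k).$$
Hence the series $F_k=(1-t)^k\tilde F_k$ satisfy~\eqref{eq:rec} with $z=t/(1-t)^2$ and $w=-t/(1-t)$. Substitution shows that the solution of~\eqref{eq:T} is $T=(1-t)S$, where $S=1+2tS^2$. Writing $S=2/(1+s)$ with $s=\sqrt{1-8t}$, we obtain from Lemma~\ref{lem:solve} that
$$1-t\tilde F_1=(1-t)K=(1+tS^2)(1-tS)^2=\frac{(3+s)^3}{32(1+s)}=\frac{1+20t-8t^2-s^3}{32t}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} J. Bloom, S. Elizalde, Pattern avoidance in matchings and partitions, {\it Electron. J. Combin.} \textbf{20}(2) (2013), \#P5; \texttt{arXiv:1211.3442}.

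\bibitem{BloSar} J. Bloom, D. Saracino, A simple bijection between 231-avoiding and 312-avoiding placements, \texttt{arXiv:1110.2564}.

\bibitem{BV} J. Bloom, V. Vatter, Two vignettes on full rook placements, \texttt{arXiv:1310.6073}.

\bibitem{Bona} M. B\'ona, Exact enumeration of $1342$-avoiding permutations: a close link with labeled trees and planar maps, {\it J. Combin. Theory Ser. A} \textbf{80} (1997), 257--272.

\bibitem{BMJ} M. Bousquet-M\'elou, A. Jehanne, Polynomial equations with one catalytic variable, algebraic series and map enumeration, {\it J. Combin. Theory Ser. B} \textbf{96} (2006), 623--672.

\bibitem{BMXin} M. Bousquet-M\'elou, G. Xin, On partitions avoiding 3-crossings, {\it S\'em. Lothar. Combin.} \textbf{54} (2005/07), Art. B54e.

\bibitem{CDDSY} W. Chen, E. Deng, R. Du, R. Stanley, C. Yan, Crossings and nestings of matchings and partitions, {\it Trans. Amer. Math. Soc.} \textbf{359} (2007), 1555--1575.

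\bibitem{Contat} A. Contat, Last car decomposition of planar maps, \texttt{arXiv:2205.10285}.

\bibitem{FS} P. Flajolet, R. Sedgewick, {\it Analytic Combinatorics}, Cambridge University Press, Cambridge, 2009.

\bibitem{Gou} D. Gouyou-Beauchamps, Standard Young tableaux of height 4 and 5, {\it European J. Combin.} \textbf{10} (1989), 69--82.

\bibitem{Jel} V. Jel\'{\i}nek, Dyck paths and pattern-avoiding matchings, {\it European J. Combin.} \textbf{28} (2007), 202--213.

\bibitem{SW} Z. Stankova, J. West, A new class of Wilf-equivalent permutations, {\it J. Algebraic Combin.} \textbf{15} (2002), 271--290; \texttt{arXiv:math/0103152}.

\bibitem{Tutte} W. T. Tutte, On the enumeration of planar maps, {\it Bull. Amer. Math. Soc.} \textbf{74} (1968), 64--74.

\end{thebibliography}
\end{document}
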